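\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title{Sylvester domains need not be coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, over any field, a Sylvester domain which is left coherent but not right coherent. It is a localisation of an algebra with eight generators and five relations, its left and right global dimensions are two and three, and it is not a direct limit of right coherent Sylvester domains. More generally, we show that a finitely presented module over a Sylvester domain can have any projective dimension from three to infinity. The examples arise from a triangular matrix ring by identifying its indecomposable projective modules.
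\end{abstract}
\maketitle

\section{Introduction}
This article answers the question of whether Sylvester's law of nullity forces a ring to be coherent. The rings satisfying this law were introduced by Dicks and Sontag under the name of Sylvester domains (see \cite{DS}). They are exactly the rings that embed into a skew field in a way that preserves the inner rank of all matrices. They thus form the natural setting for Cohn's construction of the universal field of fractions of a free ideal ring (see \cite{C}). Besides semifirs, they include polynomial rings in two variables over a field and free algebras over commutative principal ideal domains.

Dicks and Sontag showed that a Sylvester domain has weak global dimension at most two, and that a two-sided Ore Sylvester domain is coherent. Semifirs are coherent as well. More recently, homological criteria for recognising Sylvester domains have been applied to group rings (see \cite{J,HL}), and related ideas led Jaikin-Zapirain and Linton to a coherence criterion for rings of global dimension two (see \cite{JL}). In particular, Sylvester domains of global dimension at most two are coherent. These results leave the general case undecided, and we know of no earlier example of a Sylvester domain which is not coherent.

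Here we show that such examples exist over every field, and that coherence of Sylvester domains is not left-right symmetric (see Theorem \ref{main}). The failure occurs already for the intersection of two principal right ideals. Moreover, the bound on flat dimensions has no counterpart for the projective dimensions of finitely presented modules (see Corollary \ref{dimensions}). Our simplest example has right global dimension three, which is the least possible value. It cannot be obtained as a direct limit of right coherent Sylvester domains (see Theorem \ref{explicit}).

\medskip

The main idea is to look for the phenomenon first in a ring with idempotents, where the law of nullity is a statement about maps between projective modules. We take the incidence algebra of a commutative square over a field $K$ and replace the field at one corner by a B\'ezout domain with field of fractions $K$. This is a variation on the triangular rings used by Herstein and Small to separate left and right finiteness conditions (see \cite{H,S}). For this ring, the law of nullity reduces to linear algebra. We then make the four indecomposable projective modules isomorphic by a universal construction of Bergman (see \cite{B1,B2}). His coproduct theorems ensure that both the law of nullity and the failure of coherence survive.

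\medskip

We proceed as follows. Section \ref{notation} fixes notation, and Section \ref{sylvester} recalls what coherence means for a Sylvester domain. The triangular ring is studied in Section \ref{triangular}. Section \ref{coproducts} contains the facts on coproducts that we need. In Section \ref{examples} we combine these ingredients and prove the main results.

\section{Notation}\label{notation}
We fix a field $k$. Rings are associative and unital, and modules are left modules unless we say otherwise. For a ring $A$, we write $\proj(A)$ for the category of finitely generated projective $A$-modules and $\pd_A X$ for the projective dimension of a left or right module $X$. The ring $A$ is \textbf{left coherent} if every finitely generated left ideal is finitely presented or, equivalently, if every map in $\proj(A)$ has a finitely generated kernel. Right coherence is defined symmetrically.

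A \textbf{B\'ezout domain} is a commutative domain whose finitely generated ideals are principal. Over such a ring, every finitely generated torsion-free module is free.

\section{Sylvester domains and coherence}\label{sylvester}
The \textbf{inner rank} $\rho(X)$ of an $m\times n$ matrix $X$ over a ring is the least $r$ such that $X$ is the product of an $m\times r$ and an $r\times n$ matrix.

\begin{definition}[\cite{DS}]
A non-zero ring $R$ is a \textbf{Sylvester domain} if $\rho(X)+\rho(Y)\le n$ whenever $X$ is a matrix with $n$ columns, $Y$ is a matrix with $n$ rows and $XY=0$.
\end{definition}

The definition is left-right symmetric, and the case of $1\times1$ matrices shows that $R$ has no zero-divisors. We use the following fundamental result.

\begin{theorem}[\cite{DS}]\label{embedding}
Every Sylvester domain $R$ is a subring of a skew field $D$ such that the inner rank of each matrix over $R$ equals its rank over $D$.
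\end{theorem}

The next proposition shows where a counterexample has to be sought. Its arguments are known (compare \cite{DS,JL}), and we include them for the convenience of the reader.

\begin{proposition}\label{criterion}
The following are equivalent for a Sylvester domain $R$.
\begin{enumerate}
\item $R$ is right coherent;
\item for every matrix $X$ with $n$ columns, the right module $\{v\in R^n\mid Xv=0\}$ is free of rank at most $n-\rho(X)$;
\item every finitely presented right $R$-module has projective dimension at most two.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=\{v\in R^n\mid Xv=0\}$, and let $Y$ be a matrix whose columns are finitely many elements of $N$. Write $Y=Y'Y''$, where $Y'$ has $r=\rho(Y)\le n-\rho(X)$ columns. By Theorem \ref{embedding}, both factors have rank $r$ over $D$. Hence $Y''$ has a right inverse over $D$, which gives $XY'=0$, and the columns of $Y'$ are linearly independent. Thus every finitely generated submodule of $N$ lies in a free submodule of $N$ of rank at most $n-\rho(X)$.

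This proves $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. If (3) holds, then $N$ is projective, and so it is a direct summand of some $R^{(I)}$. By the first paragraph, $N\otimes_RD$ has dimension at most $n$. This subspace of $D^{(I)}$ is therefore supported on a finite subset $I_0$ of $I$. Since $R$ embeds in $D$, we get $N\subseteq R^{(I_0)}$. So $N$ is a direct summand of $R^{(I_0)}$, and (1) follows.
\end{proof}

To work with rings containing idempotents, we formulate the law of nullity for projective modules, as in Schofield's book \cite{Sch}. By a \textbf{rank function} on a ring $A$ we mean an assignment $P\mapsto\rk P\in\mathbb N$ on $\proj(A)$ that is invariant under isomorphism and additive on direct sums. The inner rank $\rho(\alpha)$ of a map $\alpha$ in $\proj(A)$ is the least rank of an object of $\proj(A)$ through which $\alpha$ factors. We say that $\rk$ satisfies the \textbf{law of nullity} if
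$$\rho(\alpha)+\rho(\beta)\le\rk P$$
for all maps $\beta\colon P'\to P$ and $\alpha\colon P\to Q$ in $\proj(A)$ with $\alpha\beta=0$.

If all objects of $\proj(A)$ are free and $\rk A=1$, this says precisely that $A$ is a Sylvester domain. Over a semisimple ring the law holds for every rank function, since $\alpha$ factors through $\im\alpha$ and $\beta$ factors through $\Ker\alpha$.

\section{A triangular matrix ring}\label{triangular}
Let $C$ be a B\'ezout domain containing $k$, and let $K$ be its field of fractions. We assume that $C\neq K$, so that the $C$-module $K$ is neither finitely generated nor projective. Consider the $k$-algebra
$$\Lambda=\begin{pmatrix}K&K&K&K\\0&K&0&K\\0&0&K&K\\0&0&0&C\end{pmatrix}\subseteq M_4(K).$$
We denote by $e_{ij}$ the matrix units lying in $\Lambda$ and put $e_i=e_{ii}$. The strictly upper triangular matrices form a nilpotent ideal with quotient $K^3\times C$. Hence every object of $\proj(\Lambda)$ has the form
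$$Q=(\Lambda e_1)^{m_1}\oplus(\Lambda e_2)^{m_2}\oplus(\Lambda e_3)^{m_3}\oplus(\Lambda e_4)^{m_4}.$$
We put $\rk Q=m_1+m_2+m_3+m_4=\dim_Ke_1Q$.

\subsection{Left modules}
For $Q$ as above, let $W_j=K^{m_j}$ and $L=C^{m_4}\subseteq W_4$. Multiplication by $e_{1i}$ identifies $e_iQ$ with a subgroup of $e_1Q$, and with this identification
$$e_1Q=W_1\oplus W_2\oplus W_3\oplus W_4,\quad e_2Q=W_2\oplus W_4,\quad e_3Q=W_3\oplus W_4,\quad e_4Q=L.$$
The elements $e_{ij}$ then act by inclusions. For a $K$-subspace $V$ of $e_1Q$, we therefore obtain a submodule $Q_V$ of $Q$ by setting $e_iQ_V=e_iQ\cap V$.

\begin{lemma}\label{subspace}
The module $Q_V$ is finitely generated projective of rank $\dim_KV$.
\end{lemma}

\begin{proof}
The $C$-module $L/(L\cap V)$ is finitely generated and torsion-free, and hence free. So $L\cap V$ is a direct summand of $L$ and has a finite $C$-basis $B_4$. This is also a $K$-basis of $V_4=V\cap W_4$.

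For $i=2,3$ put $V_i=V\cap e_iQ$, and choose $B_i$ such that $B_i\sqcup B_4$ is a $K$-basis of $V_i$. Since $V_2\cap V_3=V_4$, the set $B_2\sqcup B_3\sqcup B_4$ is linearly independent. Complete it to a basis of $V$ by a set $B_1$.

Each element of $B_j$ lies in $e_jQ_V$ and so defines a map $\Lambda e_j\to Q_V$. By the choice of the bases, the resulting map $\bigoplus_j(\Lambda e_j)^{(B_j)}\to Q_V$ is bijective on each of the four components.
\end{proof}

\begin{proposition}\label{left}
The rank function on $\Lambda$ satisfies the law of nullity, and the kernel of every map in $\proj(\Lambda)$ belongs to $\proj(\Lambda)$.
\end{proposition}

\begin{proof}
A map $\alpha\colon P\to Q$ in $\proj(\Lambda)$ induces a $K$-linear map $\alpha_1\colon e_1P\to e_1Q$. As $\alpha$ commutes with $e_{1i}$, its component $e_iP\to e_iQ$ is the restriction of $\alpha_1$. Thus $\Ker\alpha=P_{\Ker\alpha_1}$ and $\im\alpha\subseteq Q_{\im\alpha_1}$.

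By Lemma \ref{subspace}, $\Ker\alpha$ is finitely generated projective and $\rho(\alpha)\le\dim_K\im\alpha_1$. If $\alpha\beta=0$, then $\beta$ factors through $\Ker\alpha$, and so $\rho(\beta)\le\dim_K\Ker\alpha_1$. The two dimensions add up to $\rk P$.
\end{proof}

\subsection{Right modules}
The behaviour on the other side is different. The right $\Lambda$-modules $X$ with $X=Xe_4$ are just the $C$-modules. Under this identification $e_4\Lambda$ corresponds to $C$, and therefore $\pd_\Lambda X=\pd_CX$ for such $X$.

For $i=1,2,3$, let $S_i$ be the simple right module with $S_ie_i=K$. Comparing rows, we obtain an exact sequence
\begin{equation}\label{resolution}
0\longrightarrow K\otimes_Ce_4\Lambda\longrightarrow e_2\Lambda\oplus e_3\Lambda\longrightarrow e_1\Lambda\longrightarrow S_1\longrightarrow0,
\end{equation}
where the first two maps are $\lambda\otimes\xi\mapsto(\lambda e_{24}\xi,\lambda e_{34}\xi)$ and $(\xi,\eta)\mapsto e_{12}\xi-e_{13}\eta$. The first term is the $C$-module $K$. It is not finitely generated, and
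\begin{equation}\label{pd}
\pd_\Lambda S_1=\pd_CK+2.
\end{equation}

\begin{lemma}\label{gldim}
If $C$ is a principal ideal domain, then $\Lambda$ has left global dimension two and right global dimension three.
\end{lemma}

\begin{proof}
As a left module, $\Lambda$ has a finite filtration whose factors are simple or equal to $C$. So $\Lambda$ is left noetherian, and Proposition \ref{left} bounds its left global dimension by two. The map $\Lambda e_2\oplus\Lambda e_3\to\Lambda e_4$ given by $e_{24}$ and $e_{34}$ has a non-zero kernel contained in the radical of its domain. Its cokernel thus has projective dimension two.

We have $\pd_CK=1$, and so $\pd_\Lambda S_1=3$ by \eqref{pd}. For $i=2,3$, the kernel of $e_i\Lambda\to S_i$ is the $C$-module $K$, whence $\pd_\Lambda S_i=2$. Every right module $X$ has the submodule $Xe_4$, of projective dimension at most one, and $X/Xe_4$ has a finite filtration by direct sums of copies of $S_1,S_2,S_3$. Hence $\pd_\Lambda X\le3$.
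\end{proof}

\section{Coproducts}\label{coproducts}
Let $E$ be a semisimple artinian ring which is a subring of two rings $A_1$ and $A_2$, and let $T=A_1\sqcup_EA_2$ be their coproduct over $E$. Put $A_0=E$. A $T$-module is \textbf{standard} if it is given in the form
$$M=\bigoplus_{\mu=0}^2T\otimes_{A_\mu}M_\mu$$
for $A_\mu$-modules $M_\mu$. A map between standard modules is \textbf{standard} if it is induced by maps between the respective components. We rely on the following results of Bergman, which hold equally for right modules.

\begin{theorem}[{\cite[\S2]{B1}}]\label{bergman}
\
\begin{enumerate}
\item If $M$ is standard, then the canonical map $M_\mu\to M$ is injective and, as an $A_\mu$-module, $M$ is the direct sum of $M_\mu$ and a module of the form $A_\mu\otimes_EN$.
\item Every submodule of a standard module is isomorphic to a standard module.
\item If $f\colon M\to N$ is a surjective map between finitely generated standard modules, then there are a standard module $M'$ and an isomorphism $g\colon M'\to M$ such that $fg$ is standard.
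\item The left global dimension of $T$ is the maximum of those of $A_1$ and $A_2$, provided that this maximum is not zero.
\end{enumerate}
\end{theorem}

By (1), $T$ is a direct sum of finitely generated projective modules over $A_\mu$, on either side. In particular, induction from $A_\mu$ to $T$ is exact.

\begin{lemma}\label{induction}
Let $X$ be a left or right $A_\mu$-module, and let $\widetilde X$ be the induced $T$-module. Then $\pd_T\widetilde X=\pd_{A_\mu}X$. Moreover, $\widetilde X$ is finitely generated if and only if $X$ is.
\end{lemma}

\begin{proof}
Induction and restriction are exact and preserve projective modules, and $X$ is a direct summand of the restriction of $\widetilde X$. This gives the first claim.

If $\widetilde X$ is finitely generated, then it is generated by a finitely generated submodule $X'$ of $X$. The module induced from $X/X'$ is then zero, and so $X=X'$ by Theorem \ref{bergman}(1). The converse is clear.
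\end{proof}

The following lemma reduces questions about maps in $\proj(T)$ to the factors.

\begin{lemma}\label{maps}
Let $\alpha\colon P\to Q$ be a map in $\proj(T)$. There are maps $\alpha_\mu\colon P_\mu\to Q_\mu$ in $\proj(A_\mu)$ and an identification $P=\bigoplus_\mu T\otimes_{A_\mu}P_\mu$ such that $\alpha$ factors through $\bigoplus_\mu T\otimes\alpha_\mu$ and
$$\Ker\alpha=\bigoplus_\mu T\otimes_{A_\mu}\Ker\alpha_\mu.$$
\end{lemma}

\begin{proof}
After composing $\alpha$ with a split monomorphism, we may assume that $Q$ is free. By Theorem \ref{bergman}(2), both $P$ and $N=\im\alpha$ may be taken to be standard. By Theorem \ref{bergman}(3), we may further assume that $P\to N$ is induced by maps $f_\mu\colon P_\mu\to N_\mu$. Each $P_\mu$ is finitely generated projective by Lemma \ref{induction}.

As an $A_\mu$-module, $Q$ is a direct sum of finitely generated projective modules. The restriction of $\alpha$ to $P_\mu$ therefore takes values in a finitely generated projective direct summand $Q_\mu$ of $Q$. Let $\alpha_\mu\colon P_\mu\to Q_\mu$ be this restriction. Then $\alpha$ is the composite of $\bigoplus_\mu T\otimes\alpha_\mu$ with the natural map $\bigoplus_\mu T\otimes_{A_\mu}Q_\mu\to Q$.

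Since $N_\mu$ embeds in $N\subseteq Q$, we have $\Ker\alpha_\mu=\Ker f_\mu$. The formula for $\Ker\alpha$ now follows from the exactness of induction.
\end{proof}

A rank function on $T$ induces one on each $A_\mu$, namely $P\mapsto\rk(T\otimes_{A_\mu}P)$. When $E$ is a field, the next statement is essentially the theorem of Dicks and Sontag on coproducts of Sylvester domains (see \cite{DS}). For rank functions on coproducts over semisimple rings, see also \cite{Sch}.

\begin{proposition}\label{nullity}
Let $\rk$ be a rank function on $T$. If the induced rank functions on $A_1$ and $A_2$ satisfy the law of nullity, then so does $\rk$.
\end{proposition}

\begin{proof}
Let $\beta\colon P'\to P$ and $\alpha\colon P\to Q$ be maps in $\proj(T)$ with $\alpha\beta=0$, and apply Lemma \ref{maps} to $\alpha$. The image of $\beta$ is a finitely generated submodule of $\Ker\alpha$. It is therefore contained in $\bigoplus_\mu T\otimes_{A_\mu}U_\mu$ for some finitely generated submodules $U_\mu\subseteq\Ker\alpha_\mu$.

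Choose maps $\beta_\mu\colon P'_\mu\to P_\mu$ in $\proj(A_\mu)$ with image $U_\mu$. As $P'$ is projective, $\beta$ factors through $\bigoplus_\mu T\otimes\beta_\mu$. We have $\alpha_\mu\beta_\mu=0$, and the law of nullity holds for $A_1$, for $A_2$ and for the semisimple ring $A_0$. Consequently,
$$\rho(\alpha)+\rho(\beta)\le\sum_\mu\bigl(\rho(\alpha_\mu)+\rho(\beta_\mu)\bigr)\le\sum_\mu\rk(T\otimes_{A_\mu}P_\mu)=\rk P.\qedhere$$
\end{proof}

\section{Sylvester domains which are not coherent}\label{examples}

\subsection{The construction}
Let $C$, $K$ and $\Lambda$ be as in Section \ref{triangular}. The algebra $E=k^4$ embeds diagonally in both $\Lambda$ and $M_4(k)$. Following the method of \cite{B2}, we form
$$T=\Lambda\sqcup_EM_4(k).$$
Denote the matrix units of the second factor by $u_{ij}$, so that $u_{ii}=e_i$. Then $T=M_4(R)$, where $R=R(C)$ is the centraliser of $M_4(k)$ in $T$. Every $\xi\in e_iTe_j$ has the form $\overline\xi u_{ij}$ for a unique $\overline\xi\in R$. We put
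$$a=\overline{e_{12}},\quad b=\overline{e_{13}},\quad x=\overline{e_{24}},\quad y=\overline{e_{34}},\qquad \lambda_i=\overline{\lambda e_i}\quad(\lambda\in K,\ i=1,2,3),$$
and we identify $c\in C$ with $\overline{ce_4}$. For $\lambda\in K$ and $c\in C$, these elements satisfy
\begin{equation}\label{relations}
\lambda_1a=a\lambda_2,\quad\lambda_1b=b\lambda_3,\quad c_2x=xc,\quad c_3y=yc,\quad ax=by.
\end{equation}

In fact, $R$ is the $k$-algebra generated by three copies of $K$, one copy of $C$ and the elements $a,b,x,y$, subject to \eqref{relations}. Indeed, $\Lambda$ is generated over $K^3\times C$ by the elements $e_{ij}\in e_i\Lambda e_j$ for $ij=12,13,24,34$, subject to the corresponding relations. Moreover, a $k$-algebra map $R\to S$ amounts to a $k$-algebra map $\Lambda\to M_4(S)$ sending each $e_i$ to the $i$-th diagonal idempotent.

We can now prove our main result.

\begin{theorem}\label{main}
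Let $C$ be a B\'ezout domain containing $k$, with field of fractions $K\neq C$, and let $R=R(C)$. Then the following hold.
\begin{enumerate}
\item $R$ is a left coherent Sylvester domain.
\item The right ideal $aR\cap bR$ is isomorphic to $K\otimes_CR$ and is not finitely generated. In particular, $R$ is not right coherent.
\item $\pd_RR/(aR+bR)=\pd_CK+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The inclusions of $\Lambda$ and $M_4(k)$ into $M_4(K)$ agree on $E$ and so define a homomorphism $T\to M_4(K)$. For $P\in\proj(T)$, let $\rk P$ be the length of the $M_4(K)$-module $M_4(K)\otimes_TP$. Then $\rk Te_i=1$ for all $i$, and the induced rank function on $\Lambda$ is that of Section \ref{triangular}. Since $M_4(k)$ is semisimple, Propositions \ref{left} and \ref{nullity} show that $\rk$ satisfies the law of nullity.

By Lemma \ref{maps}, applied to an identity map, every object of $\proj(T)$ is a direct sum of modules $Te_i$. The elements $u_{ij}$ make these four modules isomorphic. The Morita equivalence between $T$ and $R$ sends $Te_1$ to $R$. Hence all objects of $\proj(R)$ are free, and the rank function with $\rk R=1$ satisfies the law of nullity. Thus $R$ is a Sylvester domain.

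By Lemma \ref{maps} and Proposition \ref{left}, every map in $\proj(T)$ has a finitely generated kernel. So $T$ is left coherent, and hence so is $R$.

(2) Apply the exact functor $-\otimes_\Lambda T$ to \eqref{resolution}, followed by the Morita equivalence $X\mapsto Xe_1$. As $e_iTe_1=Ru_{i1}$, we obtain an exact sequence of right $R$-modules
\begin{equation}\label{sequence}
0\longrightarrow K\otimes_CR\overset{\iota}{\longrightarrow}R^2\xrightarrow{(a,\,-b)}R\longrightarrow R/(aR+bR)\longrightarrow0,
\end{equation}
where $\iota(\lambda\otimes r)=(\lambda_2xr,\lambda_3yr)$. By Lemma \ref{induction}, its first term is not finitely generated. Hence the right ideal $aR+bR$ is not finitely presented.

The elements $a$ and $b$ are non-zero, since they map to $1$ in $K$, and $R$ has no zero-divisors. So $(v,w)\mapsto av$ is an isomorphism from the kernel of $(a,-b)$ onto $aR\cap bR$.

(3) The last term of \eqref{sequence} corresponds to $S_1\otimes_\Lambda T$. The claim follows from \eqref{pd} and Lemma \ref{induction}.
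\end{proof}

\subsection{Projective dimensions}
All modules over a Sylvester domain have flat dimension at most two. The projective dimensions of finitely presented modules, on the other hand, admit no bound, and the two sides are independent.

\begin{corollary}\label{dimensions}
Let $d,d'\in\{3,4,\dots,\infty\}$. There is a Sylvester domain over $k$ with a finitely presented cyclic right module of projective dimension $d$ and a finitely presented cyclic left module of projective dimension $d'$. It is neither left nor right coherent.
\end{corollary}

\begin{proof}
We use a theorem of Osofsky (see \cite{O} and \cite[Chapter VI]{FS}). Let $C$ be a valuation domain whose field of fractions $K$ is generated as a $C$-module by $\aleph_\gamma$ elements and by no fewer. Then $\pd_CK=\gamma+1$ if $\gamma$ is finite, and $\pd_CK=\infty$ otherwise.

Valuation domains containing $k$ exist for every totally ordered value group. Take the direct sum of copies of $\mathbb Z$ indexed by $\omega_\gamma$, ordered by the sign of the last non-zero coordinate. For regular $\aleph_\gamma$, this group has cofinality $\aleph_\gamma$. Taking $\gamma$ finite or $\gamma=\omega+1$, we find valuation domains $C$ and $C'$ with $\pd_CK+2=d$ and $\pd_{C'}K'+2=d'$.

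Let $T'=R(C)\sqcup_kR(C')^{op}$. The two factors map to $K$ and $K'$, so $T'$ maps to any common extension field $\Omega$ of $K$ and $K'$ over $k$. Put $\rk P=\dim_\Omega\Omega\otimes_{T'}P$. Finitely generated projective modules over both factors are free, and by Lemma \ref{maps} the same holds over $T'$. By Proposition \ref{nullity}, $T'$ is a Sylvester domain.

Inducing the modules of Theorem \ref{main}(3) to $T'$ preserves their projective dimensions by Lemma \ref{induction}. The last assertion follows from Proposition \ref{criterion} and its left-hand version.
\end{proof}

\subsection{An explicit example}
We finish with the smallest case of the construction.

\begin{example}\label{polynomial}
Let $C=k[t]$, and write $s_1,s_2,s_3$ for the three copies of $t\in K=k(t)$ in $R=R(C)$. By \eqref{relations}, $R$ is obtained from the algebra
$$k\langle s_1,s_2,s_3,t,a,b,x,y\mid s_1a=as_2,\ s_1b=bs_3,\ s_2x=xt,\ s_3y=yt,\ ax=by\rangle$$
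by universally inverting $f(s_1)$, $f(s_2)$ and $f(s_3)$ for all non-zero $f\in k[t]$. The intersection $aR\cap bR$ is the directed union of the principal right ideals $f(s_1)^{-1}axR$.
\end{example}

Direct limits of Sylvester domains are Sylvester domains, whereas coherence need not pass to direct limits. The next theorem shows that this does not account for Example \ref{polynomial}. By Proposition \ref{criterion}, the right global dimension of the example is as small as it can be.

\begin{theorem}\label{explicit}
The Sylvester domain $R=R(k[t])$ has left global dimension two and right global dimension three. It is not a direct limit of right coherent Sylvester domains.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{gldim} and Theorem \ref{bergman}(4).

For the second, we note that $R$ embeds in a free left $C$-module. Indeed, $T$ is a direct sum of left $\Lambda$-modules $\Lambda e_j$ by Theorem \ref{bergman}(1), and $e_4\Lambda e_j$ is either zero or $C$. So $e_4T$ is free over $C$, and it contains $e_4Te_1\cong R$.

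Suppose that $R$ is a direct limit of right coherent Sylvester domains. Then there is a homomorphism $\pi\colon R'\to R$ from one of them such that $a,b,x,y$ lift to elements of $R'$, the $s_i$ lift to units of $R'$, and the relations
$$s_1a=as_2,\qquad s_1b=bs_3,\qquad ax=by$$
hold in $R'$. We use the same letters for the lifts.

Let $N'\subseteq R'^2$ be the kernel of $(a,-b)$. It contains the non-zero element $(x,y)$. By Proposition \ref{criterion}, it is free of rank one, say on $v'$. The diagonal matrix $\sigma$ with entries $s_2,s_3$ is invertible and satisfies $(a,-b)\sigma=s_1(a,-b)$. It therefore induces an automorphism of $N'$, which means that $\sigma v'=v'u'$ for a unit $u'$ of $R'$.

Put $v=\pi(v')$ and $u=\pi(u')$. Then $v\neq0$, since $(x,y)\in vR$. By \eqref{sequence}, we can write $v=\iota(f^{-1}\otimes r)$ with $0\neq f\in k[t]$ and $0\neq r\in R$. The formula for $\iota$ gives $\sigma v=\iota(f^{-1}\otimes tr)$, and so
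$$f^{-1}\otimes tr=f^{-1}\otimes ru\quad\text{in }K\otimes_CR.$$
As $R$ is torsion-free over $C$, we get $tr=ru$. Hence $r=t^nru^{-n}\in t^nR$ for every $n$. But a free $k[t]$-module has no non-zero element divisible by all powers of $t$. This contradicts $r\neq0$.
\end{proof}

\begin{remark}
The algebra $R(C)$ maps onto the field $K$, which is transcendental over $k$. It is therefore not finitely generated as a $k$-algebra. We do not know whether every finitely generated Sylvester domain over a field is coherent.
\end{remark}

\end{document}
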